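# Short proofs of Izumi's theorems on modular endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi proved that the type II and type III principal graphs of a type III₀ subfactor with common flow of weights differ exactly when a power of the canonical endomorphism contains a nontrivial modular endomorphism. We give a short proof, including the construction of the canonical extension. The main step is a trace computation. The proof applies to every finite-index type III subfactor and computes the higher relative commutants of the cores as modules over the centre. We also shorten the proofs of his classification of modular endomorphisms and of his structure theorem for the inclusions they generate.

## 1. Introduction

Algebras have separable preduals, homomorphisms are normal and unital, and compact groups are metrizable. Write $\widetilde M$ for the continuous core of $M$ and $\theta$ for the dual action. Put
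$$(\rho,\sigma)=\{v: v\rho(x)=\sigma(x)v\text{ for all }x\}.$$
A finite-index endomorphism $\rho$ of a type III factor $M$ has a dimension $d(\rho)$ and a *canonical extension* $\tilde\rho$ to $\widetilde M$, constructed in Lemma 3.1.

A *Cuntz row* is a row $V=(V_1,\dots,V_n)$ with $V^*V=1_n$ and $VV^*=1$. Put $\operatorname{Ad}V(x)=\sum_iV_ixV_i^*$. Following Izumi [I], call $\rho$ *modular* if $\tilde\rho=\operatorname{Ad}V$ for a Cuntz row in $\widetilde M$. It is *nontrivial* if it is irreducible and not equivalent to the identity.

**Theorem 1.** *Let $N\subset M$ be a finite-index inclusion of type III factors, with canonical endomorphism $\gamma$ and Jones tower $M\subset M_1\subset M_2\subset\cdots$. Embed the cores using the minimal expectations, and put $Z=Z(\widetilde M)$. Fix $n\ge1$ and decompose $\gamma^n\cong\bigoplus_j\rho_j$ into irreducibles. Then $\widetilde M'\cap\widetilde M_n$ is a free $Z$-module of rank*
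$$\sum_{j:\ \rho_j\text{ modular}}d(\rho_j).$$
*Moreover, $\widetilde M'\cap\widetilde M_n\ne Z\vee(M'\cap M_n)$ if and only if $\gamma^n$ contains a nontrivial modular endomorphism.*

Izumi says that *graph change occurs* when this inequality holds for some $n$. Thus Theorem 1 contains [I, Theorem 3.7], the result he names as the original purpose of his paper. His hypotheses of type III₀ and common flow of weights are not needed.

### Previous work

The type III$_\lambda$ case with $\lambda\neq0$ is in [I93]. The proof in [I] has three parts.

1. It constructs $\tilde\rho$ using dominant weights and common continuous decompositions. A computation of modular conjugations then identifies $\tilde\gamma$ with the canonical endomorphism of the core inclusion.
2. It shows that an irreducible $\rho$ with $(\mathrm{id},\tilde\rho)\ne0$ is modular [I, Proposition 3.4]. This uses three maximality arguments, ergodicity of the flow of weights, the Pimsner–Popa inequality and a comparison of ranks.
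3. It analyses $(\tilde\gamma^n,\tilde\gamma^n)$ in two cases, using Frobenius reciprocity on the core.

Later, Masuda and Tomatsu treated intertwiners of homomorphisms between different factors [MT1, Lemma A.2]. Masuda computed relative commutants in type III₁ cores by Fourier expansion [Ma, §3], quoting part 2 from [I]. I use both ideas, and Lemma 3.1 is not new as a statement. I know of no earlier simplification of part 2. Related work on equivariant endomorphisms of cores and on cocycles is in [MT2] and [Y].

### What is new

Part 2 follows from one maximal orthogonal family and the identity $\tau\circ\tilde\rho=d(\rho)\tau$. This identity shows at once that the multiplicity is finite, constant and equal to $d(\rho)$. A one-element basis then computes $\widetilde M'\cap\widetilde M_n$ directly. Dominant weights, the identification of $\tilde\gamma$ and the case analysis all disappear. **The whole proof of Theorem 1 is Section 3.**

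Sections 4 and 5 reprove the two other central theorems, [I, Theorems 3.3 and 5.11]. The first proof avoids continuous decompositions. The second avoids relative tensor products of von Neumann algebras and the Effros Borel structure, and it uses Roberts actions only to match terminology. No result of [I] is assumed anywhere.

## 2. Standard background

For modular theory see [T, Chapters VIII–XII]. Weights are faithful, normal and semifinite.

**(C1)** The core is generated by $M$ and unitaries $\varphi^{it}$ implementing $\sigma^\varphi$, where $\psi^{it}=[D\psi:D\varphi]_t\varphi^{it}$. One has $\theta_s(\varphi^{it})=e^{-ist}\varphi^{it}$ and $\widetilde M^\theta=M$. The canonical trace satisfies $\tau\theta_s=e^{-s}\tau$. The dual weight $\hat\varphi=\varphi\circ\int\theta_s\,ds$ equals $\tau(h_\varphi\,\cdot)$, where $h_\varphi^{it}=\varphi^{it}$.

**(C2)** A faithful normal expectation $E:M\to N$ gives an inclusion $\widetilde N\subset\widetilde M$, identifying $\varphi^{it}$ with $(\varphi E)^{it}$ for every $\varphi$. This inclusion preserves $\theta$ and $\tau$. The map $E$ extends to an expectation $\widetilde E:\widetilde M\to\widetilde N$ that preserves $\tau$ and commutes with $\theta$.

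**(C3)** If faithful positive normal functionals satisfy $\psi(vx)=\varphi(xv)$ for all $x\in M$, then $\psi^{it}v=v\varphi^{it}$. This is the usual description of the centralizer, applied to $\varphi\oplus\psi$ on $M\otimes M_2(\mathbb C)$.

For index theory see [L], [KL], [LR] and [BKLR, Chapter 2]. Let $\rho:N\to M$ be a homomorphism of type III factors.

**(S1)** The index of $\rho$ is finite exactly when there are $\bar\rho:M\to N$, $r\in(\mathrm{id},\bar\rho\rho)$ and $\bar r\in(\mathrm{id},\rho\bar\rho)$ with
$$\bar r^*\rho(r)=1,\qquad r^*\bar\rho(\bar r)=1.$$
Then $\rho$ is a finite sum of irreducibles. The solution can be chosen *standard*, meaning that $r^*\bar\rho(x)r=\bar r^*x\bar r$ for $x\in(\rho,\rho)$. Let $E_\rho$ be the minimal expectation onto $\rho(N)$. Every standard solution satisfies
$$T_\rho:=d(\rho)\rho^{-1}E_\rho=r^*\bar\rho(\cdot)r.$$

**(S2)** One has $T_{\rho\sigma}=T_\sigma T_\rho$. If $\rho=\sum_i u_i\rho_i(\cdot)u_i^*$ for a Cuntz row $(u_i)$, then $T_\rho=\sum_iT_{\rho_i}(u_i^*\cdot u_i)$.

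**(S3)** If $\kappa:N\to M$ is a finite-index inclusion, then $\gamma\cong\kappa\bar\kappa$. The inclusion $\iota:M\to M_n$ is isomorphic to the alternating product $\cdots\bar\kappa\kappa\bar\kappa$ of length $n$. Hence $\bar\iota\iota\cong\gamma^n$.

## 3. Proof of Theorem 1

**Lemma 3.1 (canonical extension).** *A finite-index homomorphism $\rho:N\to M$ of type III factors has a unique extension $\tilde\rho:\widetilde N\to\widetilde M$ such that*
$$\tilde\rho(\varphi^{it})=(\varphi T_\rho)^{it}\quad\text{for every }\varphi.$$
*It commutes with $\theta$ and satisfies*
$$\tau\tilde\rho=d(\rho)\tau,\qquad \widetilde{\rho\sigma}=\tilde\rho\tilde\sigma,\qquad(\rho,\sigma)\subset(\tilde\rho,\tilde\sigma).$$

For $N=M$ this is the extension of [I, Theorem 2.4].

*Proof.* Apply $\theta_{-\log d(\rho)}$, then the isomorphism of cores induced by $N\cong\rho(N)$, then the inclusion (C2) for $E_\rho$. The composite has the required values, commutes with $\theta$, and scales the trace by $d(\rho)$. Uniqueness is clear. The composition rule follows from (S2).

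The space $(\rho,\sigma)$ is spanned by elements $v=wu^*$, where $u\in(\pi,\rho)$ and $w\in(\pi,\sigma)$ are isometries taken from irreducible decompositions. By (S2),
$$T_\sigma(vx)=T_\pi(u^*xw)=T_\rho(xv).$$
For a faithful normal state $\varphi$, (C3) now gives $\tilde\sigma(\varphi^{it})v=v\tilde\rho(\varphi^{it})$. Thus $v\in(\tilde\rho,\tilde\sigma)$. ∎

**Lemma 3.2 (trace argument).** *Let $M$ be a type III factor and $Z=Z(\widetilde M)$. Let $\beta$ be an endomorphism of $\widetilde M$ commuting with $\theta$, with $\tau\beta=\lambda\tau$ for some $0<\lambda<\infty$. Suppose that $\beta|_M$ is irreducible and $(\mathrm{id},\beta)\ne0$. Then $\lambda$ is an integer and $\beta=\operatorname{Ad}V$ for a Cuntz row of length $\lambda$. Moreover, $(\mathrm{id},\beta)=\bigoplus_kV_kZ$.*

*Proof.* The space $(\mathrm{id},\beta)$ contains the polar parts of its elements. Choose in it a maximal family $v_1,v_2,\dots$ of nonzero partial isometries with orthogonal ranges. Put
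$$z_i=v_i^*v_i\in Z,\qquad p=\sum_iv_iv_i^*\in(\beta,\beta).$$
Maximality gives $(1-p)(\mathrm{id},\beta)=0$. So $p$ is the left support of the $\theta$-invariant space $(\mathrm{id},\beta)$. Hence $p\in M\cap\beta(M)'=\mathbb C$, and $p=1$.

For positive $x\in\widetilde M$ we therefore have
$$\lambda\tau(x)=\tau(\beta(x))=\sum_i\tau(v_ixv_i^*)=\sum_i\tau(z_ix).$$
Since $\tau$ is faithful and semifinite, $\sum_iz_i=\lambda1$. Regard the $z_i$ as measurable sets. Then $\lambda$ is an integer, and almost every point lies in exactly $\lambda$ of these sets.

For $1\le k\le\lambda$, let $z_{ik}$ be the part of $z_i$ on which $z_1+\dots+z_i=k$. Then $\sum_iz_{ik}=1$ and $\sum_kz_{ik}=z_i$. Consequently the elements
$$V_k=\sum_iv_iz_{ik}\in(\mathrm{id},\beta)$$
form a Cuntz row, and $\beta=\operatorname{Ad}V$. Every $y\in(\mathrm{id},\beta)$ equals $\sum_kV_k(V_k^*y)$, with $V_k^*y\in Z$. ∎

*Proof of Theorem 1.* Let $\iota:M\to M_n$ be the inclusion and $E$ its minimal expectation. By (S2), $E$ is the composite of the minimal expectations in the tower. Take a standard solution $(r,\bar r)$ for $\iota$, and put
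$$\eta=\bar\iota\iota\cong\gamma^n,\qquad w=d(\iota)^{1/2}\bar r.$$
By (S1), $E(ww^*)=1$, and for $x\in M_n$,
$$w^*E(wx)=\bar r^*\bar\iota(x)r=x\bar r^*r=x.$$
Multiplying on the right by $\varphi^{it}\in\widetilde M$ and using normality gives $w^*\widetilde E(wx)=x$ on $\widetilde M_n$. Thus $y\mapsto w^*y$ is a $\sigma$-weak homeomorphism from $\widetilde M$ onto $\widetilde M_n$, with inverse $\widetilde E(w\,\cdot)$. It carries $M$ onto $M_n$.

Since $w\in(\iota,\iota\eta)$, Lemma 3.1 gives $w\in(\tilde\iota,\tilde\iota\tilde\eta)$. Here $\tilde\iota$ is the restriction of $\theta_{-\log d(\iota)}$, which commutes with $\tilde\eta$. So $wx=\tilde\eta(x)w$ for $x\in\widetilde M$, and
$$x(w^*y)-(w^*y)x=w^*(\tilde\eta(x)y-yx)\qquad(x,y\in\widetilde M).$$

Write $\eta=\sum_ju_j\rho_j(\cdot)u_j^*$, choosing $\rho_j=\mathrm{id}$ whenever it is equivalent to the identity. We obtain
$$\widetilde M'\cap\widetilde M_n=w^*(\mathrm{id},\tilde\eta)=\bigoplus_jw^*u_j(\mathrm{id},\tilde\rho_j).\tag{3.1}$$
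By Lemma 3.2, the $j$-th summand is free of rank $d(\rho_j)$ if $\rho_j$ is modular, and is zero otherwise.

In the same way, $M'\cap M_n=w^*(\mathrm{id},\eta)$. This algebra commutes with $Z$ by (3.1), so
$$Z\vee(M'\cap M_n)=\bigoplus_{j:\ \rho_j=\mathrm{id}}w^*u_jZ.$$
Comparison with (3.1) proves the theorem. ∎

## 4. Classification of modular endomorphisms

Write $Z=L^\infty(\Omega,\nu)$, with $\nu$ a probability measure and $\theta_t(f)(\omega)=f(\omega t)$. A *$U(n)$-cocycle* is a strongly continuous family of unitary $n\times n$ matrices over $Z$ satisfying $c_{s+t}=c_s\theta_s(c_t)$. As usual, these are identified with Borel cocycles $c(\omega,t)$ of the flow.

We use two classical theorems of Connes and Takesaki [CT, Theorems II.5.1 and III.5.1], both also used in [I]:

- the *relative commutant theorem*, $M'\cap\widetilde M=Z$;
- *stability*: every unitary $\theta$-cocycle in $\widetilde M$ has the form $u^*\theta_t(u)$ with $u$ unitary.

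If $V$ is a Cuntz row and $\operatorname{Ad}V$ commutes with $\theta$, then $c_t=V^*\theta_t(V)$ has central entries and is a cocycle. Conversely, if $\theta_t(V)=Vc_t$ for a cocycle $c$, then $\operatorname{Ad}V$ commutes with $\theta$.

**Lemma 4.1.** *Every $U(n)$-cocycle $c$ comes from a Cuntz row $V$ in this way. For every such $V$, the endomorphism $\rho=\operatorname{Ad}V|_M$ has finite index and $\tilde\rho=\operatorname{Ad}V$. Its conjugate arises from the entrywise conjugate cocycle $\bar c$.*

*Proof.* Take a Cuntz row $S$ of length $n$ in $M$. Stability gives $Sc_tS^*=u^*\theta_t(u)$, and $V=uS$ has cocycle $c$.

Now let $V$ and $W$ be any Cuntz rows with cocycles $c$ and $\bar c$. Put
$$\bar\rho=\operatorname{Ad}W|_M,\qquad r=\sum_iW_iV_i,\qquad\bar r=\sum_iV_iW_i,\qquad T(x)=\sum_iV_i^*xV_i.$$
Because $c_t$ is unitary with central entries, $r$ and $\bar r$ are $\theta$-fixed and $T$ commutes with $\theta$. The Cuntz relations give the conjugate equations in (S1), and also $r^*\bar\rho(x)r=T(x)$.

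For $x\in(\rho,\rho)$ we have $V_i^*xV_j\in M'\cap\widetilde M=Z$, so $\bar r^*x\bar r=T(x)$. The solution is therefore standard, and $T_\rho=T|_M$. Finally,
$$\widehat{\varphi T_\rho}=\hat\varphi\circ T=\tau\big(\operatorname{Ad}V(h_\varphi)\,\cdot\big).$$
Thus $(\varphi T_\rho)^{it}=\operatorname{Ad}V(\varphi^{it})$, which says that $\tilde\rho=\operatorname{Ad}V$. ∎

The use of stability and the elements $r,\bar r$ follow [I]. The saving comes from working on the core throughout.

**Theorem 2** ([I, Theorem 3.3]). *The assignment $[\rho]\mapsto[V^*\theta_t(V)]$ is a bijection from modular sectors of dimension $n$ onto cohomology classes of $U(n)$-cocycles. It takes sums, products and conjugates to sums, tensor products and conjugates.*

*Proof.* The length of $V$ is $d(\rho)$, because $\tau\tilde\rho=d(\rho)\tau$. Let $\tilde\rho=\operatorname{Ad}V$ and $\tilde\sigma=\operatorname{Ad}W$ have cocycles $c$ and $c'$. By Lemma 3.1, $(\rho,\sigma)=(\tilde\rho,\tilde\sigma)^\theta$. Hence
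$$(\rho,\sigma)=\{WmV^*: m\text{ a matrix over }Z,\ \theta_t(m)=(c'_t)^*mc_t\}.\tag{4.1}$$
The element $WmV^*$ is unitary exactly when $m$ is. So the assignment is well defined and injective.

Lemma 4.1 gives surjectivity and the statement on conjugates. The product is implemented by $(V_iW_j)$. The sum is implemented by $(s_1V,s_2W)$, where $(s_1,s_2)$ is a Cuntz row in $M$. ∎

Irreducible components of a modular $\rho$ are modular. Indeed, if $u\in(\sigma,\rho)$ is an isometry, some $u^*V_i\in(\mathrm{id},\tilde\sigma)$ is nonzero, and Lemma 3.2 applies.

## 5. Inclusions built from modular endomorphisms

Let $N\subset M$ now be an irreducible inclusion of type III factors with a faithful normal expectation $E$, which is necessarily unique. The index may be infinite. Put
$$Z=Z(\widetilde N)=L^\infty(\Omega,\nu),\qquad A=\widetilde N'\cap\widetilde M,\qquad\epsilon=\widetilde E|_A:A\to Z.$$
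Then $Z$ is central in $A$, and $A^\theta=\mathbb C$. Also $\epsilon(ab)=\epsilon(ba)$, because $\tau(xab)=\tau(xba)$ for every $\tau$-integrable $x\in\widetilde N$.

Let $\widehat E$ be the dual operator-valued weight. The inclusion is *discrete* if $E\widehat E$ is semifinite on $N'\cap M_1$. It is *unimodular* if this restriction is in addition invariant under $x\mapsto J_Mx^*J_M$.

Let $u_t$ be the canonical implementation of $\theta_t$ on $L^2(A)$. The extension $Z\subset A$ has *relatively discrete spectrum* if $Z'\cap u(\mathbb R)'$ is a direct sum of type I factors and each of its minimal projections has bounded rank over $\Omega$.

**Theorem 3** ([I, Theorem 5.11]). *The following are equivalent.*

1. *The inclusion is unimodular and $\gamma|_N$ is a sum of modular endomorphisms.*
2. *The inclusion is discrete and $\widetilde M=\widetilde N\vee A$.*
3. *The extension $Z\subset A$ has relatively discrete spectrum and $\widetilde M=\widetilde N\vee A$.*
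4. *There are a compact group $K$, a faithful ergodic action $\Psi$ on a von Neumann algebra $B$, and a minimal action $\alpha$ on a factor $P$, such that $\tilde\alpha$ is faithful on $Z(\widetilde P)$ and*
$$(N\subset M)\cong\big(P^\alpha\subset(P\otimes B)^{\alpha\otimes\Psi}\big).$$

*In (4), the joint cocycle of the sectors in $\gamma|_N$ reduces to a minimal cocycle $c$ with range $K$. The factor $P$ is the skew product of $N$ by $c$, with dual action $\alpha$. The system $(Z\subset A,\theta)$ determines $(K,[c],B,\Psi)$ up to isomorphism. Under these conditions, $M$ is AFD if and only if $N$ is.*

### 5.1. Background

For irreducible finite-index $\rho\in\operatorname{End}(N)$, put
$$\mathcal L_\rho=\{X\in M:Xx=\rho(x)X\text{ for }x\in N\},\qquad\langle X,Y\rangle=Y^*X.$$
We use the following facts from [ILP, §3, especially Theorem 3.3 and Lemma 3.8].

- Each $\mathcal L_\rho$ is finite-dimensional, and $d(\rho)E(XY^*)=\langle a_\rho X,Y\rangle$ for a positive invertible operator $a_\rho$.
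- The inclusion is discrete exactly when $N$ and the $\mathcal L_\rho$ generate $M$. Then the spaces $\mathcal L_\rho^*N$ have $\sigma$-weakly dense span, and $\gamma|_N\cong\bigoplus_{[\rho]}(\dim\mathcal L_\rho)\rho$.
- A discrete inclusion is unimodular exactly when every $a_\rho=1$.

We also use [HLS]: if a compact group acts ergodically on $B$, then $B$ is injective and its invariant state $\mathrm{tr}$ is a trace.

Call a $K$-valued cocycle *ergodic* if the flow $(\omega,k)t=(\omega t,kc(\omega,t))$ is ergodic. In the terminology of [Z] and [I], this means minimal with range $K$. We need two facts of Mackey and Zimmer [Mac, Z]. We recall the proofs, since $\nu$ need not be invariant.

**(Z1)** *A cocycle with values in a compact group $G$ is cohomologous to an ergodic cocycle with values in a closed subgroup $K$.*

Left translations act ergodically on the flow-invariant functions on $\Omega\times G$, so these functions form a copy of some $L^\infty(G/K)$. The corresponding equivariant map has the form $(\omega,g)\mapsto gb(\omega)K$. Its invariance says that $b(\omega)^{-1}c(\omega,t)b(\omega t)\in K$. Since the map generates all invariant functions, this $K$-valued cocycle is ergodic.

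**(Z2)** *Let $c$ be ergodic and let $\pi,\sigma$ be separable unitary representations of $K$. A bounded operator field $m$ satisfying $\theta_t(m)=\pi(c_t)^*m\sigma(c_t)$ is a constant intertwiner.*

Indeed, $\pi(k)m(\omega)\sigma(k)^*$ is flow-invariant on $\Omega\times K$, hence constant.

### 5.2. The model

Let $c$ be an ergodic $K$-valued cocycle. Let $\Psi$ be an ergodic action of $K$ on $B$, implemented by $v$ on $L^2(B)$. On $\widetilde N\otimes B$ define
$$\Theta_t=\operatorname{Ad}v(c_t)\circ(\theta_t\otimes\mathrm{id}),\qquad N_c(B)=(\widetilde N\otimes B)^\Theta.$$
The flow $\Theta$ extends $\theta$ and commutes with $\mathrm{id}\otimes\mathrm{tr}$.

**Lemma 5.1.**

*(a) Let $\pi$ be a finite-dimensional unitary representation of $K$. A row $a$ over $Z\otimes B$ satisfies $\Theta_t(a)=a\pi(c_t)$ exactly when its entries lie in $B$ and $\Psi_k(a)=a\pi(k)$.*

*(b) The inclusion $N\subset N_c(B)$ is irreducible. With the expectation $\mathrm{id}\otimes\mathrm{tr}$, its core inclusion is $\widetilde N\subset\widetilde N\otimes B$, with dual action $\Theta$.*

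*(c) Form $P=N_c(L^\infty(K))$ using right translations. Left translations induce a minimal action $\alpha$ on $P$, with $P^\alpha=N$ and $\tilde\alpha$ faithful on $Z(\widetilde P)$. There is an isomorphism $N_c(B)\cong(P\otimes B)^{\alpha\otimes\Psi}$ fixing $N$.*

*Proof.* (a) Regard $a$ as a field of operators $\mathbb C^n\to L^2(B)$ and apply (Z2).

(b) The relative commutant of $N$ in $\widetilde N\otimes B$ is $Z\otimes B$. Its $\Theta$-fixed elements are scalar, by (a) with $\pi$ trivial. This proves irreducibility.

Since $\Theta_s(\varphi^{it})=e^{-ist}\varphi^{it}$, Landstad's theorem [La] identifies $\widetilde N\otimes B$ with the crossed product of $N_c(B)$ by $\operatorname{Ad}\varphi^{it}$, with dual action $\Theta$. The dual weight of $\varphi\circ(\mathrm{id}\otimes\mathrm{tr})$ is $\hat\varphi\otimes\mathrm{tr}$, whose modular group is $\operatorname{Ad}\varphi^{it}$. The modular group of a dual weight extends that of the original weight. So this crossed product is the core.

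(c) Write $L$ and $R$ for left and right translations. The action $\mathrm{id}\otimes L$ commutes with $\Theta$, so it restricts to an action $\alpha$ on $P$. It preserves the expectation and fixes $\varphi^{it}$, so it equals $\tilde\alpha$. Together with (b), this gives the assertions about $\alpha$.

The map $b\mapsto(k\mapsto\Psi_k(b))$ identifies $B$ with $(L^\infty(K)\otimes B)^{L\otimes\Psi}$ and carries $\Psi$ to $R\otimes\mathrm{id}$. Tensor with $\widetilde N$ and take the fixed points of the flows. ∎

This $P$ is Izumi's skew product. To see this, let $V_\pi$ be a Cuntz row in $\widetilde N$ with cocycle $\pi(c)$, and let $U_\pi$ be the matrix function $k\mapsto\pi(k)$. Then $W_\pi=V_\pi U_\pi^*$ is a Cuntz row in $P$ with $\alpha_k(W_\pi)=W_\pi\pi(k)$. It implements $\rho_\pi=\operatorname{Ad}V_\pi|_N$, and $W_\sigma SW_\pi^*=V_\sigma SV_\pi^*$ for $S\in(\pi,\sigma)$. By Roberts's characterization of dual actions [R, Theorem 6.5], $P$ is the crossed product by these endomorphisms and intertwiners, with dual action $\alpha$. That is [I, Definition 5.6].

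### 5.3. Proof of the equivalences

An *eigenrow* is a finite row $a$ over $A$ with $\theta_t(a)=ac_t$ for some $U(n)$-cocycle $c$. We add two conditions.

5. The algebra $\widetilde M$ is generated by $\widetilde N$ and the entries of eigenrows.
6. One has $M\cong N_c(B)$ by an isomorphism fixing $N$, for some model with $\Psi$ faithful.

**(2) ⇒ (1).** Take $0\ne X\in\mathcal L_\rho$ with $a_\rho X=\mu X$. We first check that
$$T_\rho(E(Xy))=\mu E(yX)\qquad(y\in M).\tag{5.1}$$
It suffices to take $y=Y^*x$ with $Y\in\mathcal L_\sigma$ and $x\in N$, where $\sigma$ equals $\rho$ or is inequivalent to it. A standard solution for $\rho$ gives $x=\bar r^*\rho(\bar\rho(x)r)$. Hence
$$E(Y^*xX)=q\bar\rho(x)r,\qquad q=E(Y^*\bar r^*X)\in(\bar\rho\sigma,\mathrm{id}).$$
If $\sigma$ is inequivalent to $\rho$, both sides of (5.1) vanish. If $\sigma=\rho$, Frobenius reciprocity gives $q\in\mathbb Cr^*$. Both sides are then multiples of $T_\rho(x)$, and they agree at $x=1$. This proves (5.1).

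By (C3), $\tilde\rho(\varphi^{it})X=\mu^{it}X\varphi^{it}$. Thus $Xx=\beta(x)X$ for $x\in\widetilde N$, where $\beta=\tilde\rho\theta_{\log\mu}$.

The span of $A\widetilde N$ is dense in $\widetilde M$, so $\widetilde E(Xa)\neq0$ for some $a\in A$. This element belongs to $(\mathrm{id},\beta)$. Lemma 3.2 gives $\beta=\operatorname{Ad}V$, and Lemma 4.1 gives $\beta=\tilde\rho$. Hence $\rho$ is modular and $\mu=1$.

**(1) ⇒ (5).** Now $\mu=1$, so (5.1) gives $Xx=\tilde\rho(x)X$ for $X\in\mathcal L_\rho$ and $x\in\widetilde N$. Write $\tilde\rho=\operatorname{Ad}V$. Then $a=X^*V$ is an eigenrow and $X=Va^*$. These elements $X$, together with $\widetilde N$, generate $\widetilde M$.

**(5) ⇒ (2).** Clearly $\widetilde M=\widetilde N\vee A$. For each eigenrow $a$, Lemma 4.1 gives a Cuntz row $V$ in $\widetilde N$ with the same cocycle, and $\operatorname{Ad}V=\tilde\rho$. Then $X=Va^*$ is $\theta$-fixed, so it lies in $M$. It satisfies $Xx=\tilde\rho(x)X$ for $x\in\widetilde N$.

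Let $Q$ be generated by $N$ and these $X$. It is invariant under $\sigma^{\varphi E}$, because
$$\varphi^{it}X\varphi^{-it}=\varphi^{it}\tilde\rho(\varphi^{-it})X\in NX.$$
The crossed product $Q\rtimes\mathbb R$ contains $\widetilde N$ and every $a_i^*=V_i^*X$, so it equals $\widetilde M$. Taking fixed points gives $Q=M$. Decomposing each $\rho$ into irreducibles proves discreteness.

**(3) ⇒ (5).** Realize $L^2(A)$ as affiliated operators, using the trace $\nu\circ\epsilon$. The fibrewise inner product over $\Omega$ is $\epsilon(\xi^*\eta)$. Also $u_t\xi=k_t^{1/2}\theta_t(\xi)$, where $k_t$ is a Radon–Nikodym derivative on $\Omega$.

A minimal projection of $Z'\cap u(\mathbb R)'$ has constant finite rank, by ergodicity. Choose a measurable orthonormal frame $\xi=(\xi_1,\dots,\xi_n)$ for its range. Then $\theta_t(\xi)=k_t^{-1/2}u_t\xi$ is another such frame, so $\theta_t(\xi)=\xi c_t$ for a $U(n)$-cocycle $c$.

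The positive affiliated operator $\sum_i\xi_i\xi_i^*$ is therefore $\theta$-invariant, hence scalar. So each $\xi_i$ is bounded and $\xi$ is an eigenrow. The $Z$-span of all these entries is dense in $L^2(A)$. Hence they generate $A$ together with $Z$.

**(5) ⇒ (6).** Choose countably many generating eigenrows. Apply (Z1) to their joint cocycle, and multiply the rows by the resulting unitary matrices over $Z$. We obtain one ergodic cocycle $c$, with values in a compact group $K$, such that each chosen row is a *$\pi$-row*:
$$\theta_t(a)=a\pi(c_t)$$
for a finite-dimensional unitary representation $\pi$ of $K$.

Let $B_0$ be the linear span of the entries of all $\pi$-rows, for all $\pi$. Tensor products and conjugates of representations show that $B_0$ is a unital $*$-algebra. Put $B=B_0''$.

For a $\pi$-row $a$ and a $\sigma$-row $b$, (Z2) shows that the Gram matrix $\epsilon(a^*b)$ is a constant intertwiner. This has two consequences.

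First, $\epsilon$ restricts to a scalar-valued faithful trace $\mathrm{tr}$ on $B$. The commuting algebras $\widetilde N$ and $B$ generate $\widetilde M$, and $\widetilde E(xb)=x\,\mathrm{tr}(b)$. Hence $\widetilde M=\widetilde N\otimes B$.

Second, the rule $\Psi_k(a)=a\pi(k)$ preserves all Gram matrices, so it is well defined on $B_0$. It preserves products, adjoints and the trace, and so extends to a continuous action on $B$. Averaging sends $a$ to $ap$, where $p$ projects onto the $\pi$-invariant vectors. The entries of $ap$ are $\theta$-fixed, hence scalar. Thus $\Psi$ is ergodic.

The flows $\theta$ and $\Theta$ agree on $\widetilde N$ and on every $\pi$-row. Therefore $M=N_c(B)$. Dividing $K$ by the kernel of $\Psi$ makes the action faithful and keeps the cocycle ergodic.

**(6) ⇒ (3).** Lemma 5.1(b) gives $\widetilde M=\widetilde N\otimes B$ and $A=Z\otimes B$. On $L^2(\Omega)\otimes L^2(B)$ we have $u_t=v(c_t)(u_t^\Omega\otimes1)$, where $u^\Omega$ canonically implements the flow on $Z$. By (Z2),
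$$Z'\cap u(\mathbb R)'=1\otimes v(K)'.$$
The Peter–Weyl theorem now gives (3).

**(6) ⇒ (4).** This is Lemma 5.1(c).

**(4) ⇒ (6).** Identify $N$ with $P^\alpha$. The action $\tilde\alpha$ fixes $\varphi^{it}\in\widetilde N$, so averaging gives $\widetilde P^{\tilde\alpha}=\widetilde N$.

Take a point realization of the action of $K\times\mathbb R$ on $Z(\widetilde P)$. The stabilizer in $K$ is a Borel function of the point and is constant along the ergodic flow. It is therefore almost everywhere one fixed subgroup, which is trivial by faithfulness.

A free compact group action has a Borel cross-section. So the space is $\Omega'\times K$, with $K$ acting by left translations. The flow commutes with these translations, and hence is the skew product by an ergodic cocycle $c$.

If a row $x$ over $\widetilde P$ satisfies $\tilde\alpha_k(x)=x\pi(k)$, then $xU_\pi$ is fixed, so its entries lie in $\widetilde N$. By Peter–Weyl, $\widetilde N$ and the central algebra $L^\infty(K)$ generate $\widetilde P$. Averaging restricts to Haar integration on $L^\infty(K)$, so
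$$\widetilde P=\widetilde N\otimes L^\infty(K),\qquad L^\infty(\Omega')=Z.$$
Thus $(P,\alpha)$ is the pair in Lemma 5.1(c), and that lemma gives (6).

### 5.4. The remaining assertions

The last step identifies $P$ as a skew product with dual action $\alpha$.

*The group.* By (4.1) and (Z2), $\rho_\pi$ is irreducible when $\pi$ is. If $\pi$ occurs in $B$, a nonzero $\pi$-row $a$ gives $0\ne V_\pi a^*\in\mathcal L_{\rho_\pi}$.

Conversely, an irreducible $\rho$ in $\gamma|_N$ gives a nonzero eigenrow $a$ with the cocycle of $\rho$. Since $A=Z\otimes B$, some $\pi$-row $b$ with $\pi$ irreducible has $\epsilon(b^*a)\ne0$. Then (4.1) gives $\rho\cong\rho_\pi$.

So the sectors in $\gamma|_N$ have exactly the cocycles $\pi(c)$ with $\pi$ occurring in $B$. These representations separate the points of $K$, because $\Psi$ is faithful. Their joint cocycle is therefore $c$.

*Uniqueness.* Suppose $(K,c,B,\Psi)$ and $(K_1,c_1,B_1,\Psi_1)$ give the same system $(Z\subset A,\theta)$. Replacing $c$ by a cohomologous cocycle only changes the identification $A=Z\otimes B$. By (Z1), we may therefore assume that $(c,c_1)$ is ergodic with values in a closed subgroup $H\subset K\times K_1$.

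Both projections of $H$ are onto, since $c$ and $c_1$ are ergodic. Apply Lemma 5.1(a) to $H$. It shows that $B$ and $B_1$ are generated by the same rows in $A$, and that $H$ acts on them in the same way. By faithfulness, $K$ and $K_1$ are the same quotient of $H$, and $c$ corresponds to $c_1$.

*Approximate finite-dimensionality.* A factor is injective exactly when its core is. Since $B$ is injective and $\widetilde M=\widetilde N\otimes B$, the factor $M$ is injective exactly when $N$ is. Injectivity is equivalent to being AFD [C]. ∎
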